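\documentclass[nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\eps{\epsilon}

\begin{document}

\title{Coherent States for Snyder Deformed Special Relativity:\\
the cube-root law for semi-classical points in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how sharply a point at distance $L$ from the origin can be localized in Snyder's quantum spacetime. In every dimension $d\ge2$, in every signature, and for timelike, null and spacelike points, the smallest spread is $\sqrt{\Lambda}\,(l_P^2L)^{1/3}$ at leading order, where $\Lambda$ is the ground state energy of an explicit operator. This replaces the square-root law proposed for the 3d Snyder model and settles the 4d case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

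Deformed special relativity (DSR) \cite{dsr} adds an invariant length $l_P$ to relativistic kinematics by curving momentum space. In its oldest version, due to Snyder \cite{snyder}, momenta live on de Sitter space and the coordinates $X_\mu$ are de Sitter generators. They do not commute, so a point has to be represented by a state: one with prescribed means $\la X_\mu\ra=a_\mu$ and the least possible spread. How this spread grows with the distance $L$ from the origin is a basic question about the geometry.

Livine and Oriti conjectured in \cite{discrete} that the growth is always $\sqrt{l_PL}$ and never has exponent $1/3$. In \cite{LO} they obtained the square-root law for 3d DSR with $\mathfrak{su}(2)$ coordinates, and for timelike points with $\mathfrak{su}(1,1)$ coordinates. They found it again in the Euclidean 3d Snyder model, by searching among group translates of basis vectors in the manner of Perelomov \cite{perelomov}. Their Lorentzian Snyder analysis was partial. For four dimensions they asked whether the answer is $L^{1/2}$, the law $L^{1/3}$ suggested by gravitational thought experiments \cite{ng}, or something else.

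In this paper we answer the question by minimizing over all states. We use the spread
\be
(\delta X)^2=\sum_\mu\left(\la X_\mu^2\ra-\la X_\mu\ra^2\right).
\label{spread}
\ee
In Euclidean signature this is the definition of \cite{LO}. In Lorentzian signature it is that of \cite{dfr}, and refers to an observer's frame. It dominates the signed sum of variances, which can vanish on badly localized states, as noted in \cite{LO}.

Let $\eta={\rm diag}(\pm1,\dots,\pm1)$ be the metric on $\R^d$, $d\ge2$, and let $Q(q)=\eta_{\mu\nu}q^\mu q^\nu$. Write $a_\mu=Ln_\mu$ with $\sum n_\mu^2=1$. Our main result is that, as $L/l_P\to\infty$ and uniformly in $n$,
\be
\boxed{\ \inf_{\la X\ra=a}(\delta X)^2=\Lambda(n)\,(l_P^2L)^{2/3}\left[1+O\big((l_P/L)^{2/9}\big)\right]\ }
\label{main}
\ee
where
\be
\Lambda(n)=\inf{\rm spec}\sum_\mu\Big(-i\frac{\partial}{\partial q^\mu}-\frac12Q(q)\,n_\mu\Big)^2\quad\text{on }L^2(\R^d).
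\label{model}
\ee
In Euclidean space, and on the time axis of Minkowski space, $\Lambda(n)$ equals
\be
\Lambda_d=\min_{\xi\in\R}\lambda(\xi),\qquad
\lambda(\xi)=\inf{\rm spec}\Big[-\Delta_y+\big(\tfrac12|y|^2-\xi\big)^2\Big]\quad\text{on }L^2(\R^{d-1}).
\label{radial}
\ee
In all cases $0<\Lambda_2\le\Lambda(n)<d$. The conjecture of \cite{discrete} therefore fails for Snyder coordinates, and the 3d Snyder states of \cite{LO} are not optimal. In the Euclidean case we go further. We reduce the error in $(\delta X)^2$ to $O(l_P^2)$, write down states that achieve this accuracy, and show that the square root returns if the states are required to resolve the identity.

Lower bounds on the dispersion of Snyder coordinates were derived in \cite{toller}, and maximally localized states of the nonrelativistic model were discussed in \cite{mignemi}. A covariant cube-root relation was postulated in \cite{sasakura}, where its 4d algebraic realization violates the Jacobi identity. We know of no earlier determination of the optimal growth with $L$ in Snyder spacetime.

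The closest precedent comes from spin physics. For $d=2$ the Euclidean Snyder coordinates are two components of a spin $j$. He, Peng, Drummond and Reid \cite{he} found, with numerics and a Gaussian large-$j$ approximation, that the least sum of their variances scales as $j^{2/3}$. Dammeier, Schwonnek and Werner \cite{dsw} fitted it numerically by $0.569524\,j^{2/3}$. The exponent in this case is thus due to these authors. As a by-product we prove that their quantity equals $\Lambda_2j^{2/3}+O(1)$.

The number $\Lambda_2\approx0.57$ is Montgomery's constant, known from magnetic fields that vanish along a curve \cite{montgomery,helffer}. General asymptotics for vanishing magnetic fields are given in \cite{magnetic}. They concern elliptic operators, whereas ours degenerates on a hypersurface and, in the Lorentzian case, lives on a non-compact space. We borrow from that subject the use of a scaled model operator with cutoffs, from \cite{rs} the idea of approximating by a nilpotent algebra, and from \cite{dsw,steinacker} the treatment of a variance sum as a ground state problem.

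\section{Coherent States for the Snyder Theory: any dimension and signature}
\label{general}

We set $l_P=1$. The constants $C$, $c>0$, and those implied by $O(\cdot)$, depend only on $d$. Dots and absolute values are Euclidean, and $p_\mu=\eta_{\mu\nu}p^\nu$. Momentum space is the component $\mathcal M$ of the quadric $Q(p)+p_*^2=1$ containing $(0,1)$. Depending on $\eta$, this covers the sphere, de Sitter space and anti-de Sitter space. The Hilbert space is $L^2(\mathcal M)$, with invariant measure $d^dp/|p_*|$. It carries a unitary representation of $G={\rm SO}_0(\eta\oplus1)$, generated by
$$
X_\mu=-i(p_*\partial_\mu-p_\mu\partial_*),\qquad J_{\mu\nu}=-i(p_\mu\partial_\nu-p_\nu\partial_\mu).
$$
These operators satisfy
\be
[X_\mu,X_\nu]=iJ_{\mu\nu},\qquad [J_{\mu\nu},X_\rho]=i(\eta_{\mu\rho}X_\nu-\eta_{\nu\rho}X_\mu),
\label{algebra}
\ee
and the simplicity constraint
\be
X_\rho J_{\mu\nu}+X_\mu J_{\nu\rho}+X_\nu J_{\rho\mu}=0.
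\label{simple}
\ee

\subsection{A first look at the length uncertainty}

The commutator of two coordinates is an angular momentum, which can be small however distant the point is. The distance enters only through the double commutator. To exploit this, put
$$
\eps=L^{-1/3},\qquad Y_\mu=\eps(X_\mu-a_\mu),\qquad K_{\mu\nu}=\eps^2J_{\mu\nu},\qquad H=\sum_\mu Y_\mu^2.
$$
Here $H$ is the self-adjoint operator of the closed form $\sum\|Y_\mu\psi\|^2$, whose domain contains every vector of finite spread. A state with mean $a$ has $(\delta X)^2=L^{2/3}\la H\ra$. The algebra becomes
\be
[Y_\mu,Y_\nu]=iK_{\mu\nu},\qquad
[K_{\mu\nu},Y_\rho]=i\eta_{\mu\rho}(n_\nu+\eps^2Y_\nu)-i\eta_{\nu\rho}(n_\mu+\eps^2Y_\mu),
\label{scaled}
\ee
while $[K,K]$ is $\eps^2$ times a combination of the $K$'s. At $\eps=0$ these relations are realized by
$$
Y_\mu\to\Pi_\mu=D_\mu-\tfrac12Q(q)n_\mu,\qquad K_{\mu\nu}\to B_{\mu\nu}(q)=q_\mu n_\nu-q_\nu n_\mu,
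$$
with $D_\mu=-i\partial/\partial q^\mu$. This suggests (\ref{main}), and the next two subsections prove it.

The operator $\sum\Pi_\mu^2$ describes a charge in the magnetic field $B$. The norm of $B(q)$ is the distance from $q$ to the line $\R\,\eta n$, and the linear map $q\mapsto B(q)$ has image
$$
W=\{v\wedge n:\ v\in\R^d\}.
$$
For a constant antisymmetric matrix $\beta$, let $\Lambda(n,\beta)$ be the bottom of the spectrum in the field $B+\beta$. We show in Appendix \ref{oscillator} that $\Lambda(n)<d$ and
\be
\Lambda(n,\beta)=\Lambda(n)\ \text{ if }\beta\in W,\qquad
\Lambda(n,\beta)\ge\Lambda(n)\ \text{ if }\eta n=\pm n,\qquad
\Lambda(n,\beta)\ge\Lambda_2\ \text{ always}.
\label{beta}
\ee
Both halves of the proof use the cutoff radius
$$
R=\eps^{-1/3},\qquad\text{for which}\qquad R^{-2}=\eps^2R^4=L^{-2/9}.
$$

\subsection{Localizing arbitrary points}
\label{upper}

Write $\mathcal E(\phi)=\sum\|\Pi_\mu\phi\|^2$. We first construct an almost optimal function supported near $q=0$. Take a normalized $\phi_0\in C_c^\infty$ with $\mathcal E(\phi_0)\le\Lambda(n)+R^{-2}$. Let $\chi$ be a real smooth function supported in $|q|\le R$, with $\|\chi\|=1$ and $\|\nabla\chi\|\le C/R$. Its translates $\chi_z$ satisfy
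$$
\int dz\,\|\chi_z\phi_0\|^2=1,\qquad \int dz\,\mathcal E(\chi_z\phi_0)=\mathcal E(\phi_0)+\|\nabla\chi\|^2.
$$
Hence one of the functions $\chi_z\phi_0$, once normalized, is a function $\phi$ with $\mathcal E(\phi)\le\Lambda(n)+CR^{-2}$.

Since $[\Pi_\mu,\Pi_\nu]=iB_{\mu\nu}$, we have $|B_{\mu\nu}(\la q\ra)|=|\la B_{\mu\nu}\ra|\le\mathcal E(\phi)\le C$. So $\la q\ra$ lies within a bounded distance of the line $\R\,\eta n$. Translations along this line preserve $B$, and thus preserve $\mathcal E$ when combined with a gauge transformation. We may therefore assume that $\phi$ is supported in $|q|\le CR$.

In the chart $p_*=\sqrt{1-Q(p)}$ we have $X_\mu=-ip_*\partial/\partial p^\mu$. Define
\be
\psi(p)\propto e^{ia\cdot p}\,\phi(p/\eps).
\label{state}
\ee
With $p=\eps q$, the operator $Y_\mu$ acts on $\phi$ as
$$
p_*\left[D_\mu+\eps^{-2}(1-1/p_*)\,n_\mu\right]=p_*\left[\Pi_\mu+O(\eps^2R^4)\right],
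$$
where the error is a multiplication operator. On the support $p_*=1+O(\eps^2R^2)$, which also controls the measure. It follows that
\be
\la H\ra_\psi\le\Lambda(n)+CL^{-2/9}.
\label{up}
\ee
In particular $(\delta X)^2\le\Lambda(n)L^{2/3}+CL^{4/9}$ and $|\la X\ra-a|\le CL^{1/3}$.

It remains to make the mean exactly $a$. Conjugation by $e^{ib\cdot p}$ turns $X_\mu$ into $X_\mu+b_\mu p_*$. For $b=(a-\la X\ra)/\la p_*\ra$, the state $e^{ib\cdot p}\psi$ therefore has mean $a$. Its spread $\delta X$ exceeds that of $\psi$ by at most $|b|\sup|p_*-\la p_*\ra|\le C\eps R^2$, so $(\delta X)^2$ increases by at most $CL^{2/9}$. This proves the upper bound in (\ref{main}).

\subsection{The minimal uncertainty}
\label{lower}

We now work in an arbitrary unitary representation of $G$ or of a covering group, and use (\ref{simple}) only at the end.

\medskip
\noindent{\it Well localized states have small angular momentum.} Let $\|\phi\|_1^2=\la\phi|H+1|\phi\ra$, and let $K$ be any $K_{\mu\nu}$. For smooth vectors of the representation, (\ref{scaled}) and the Cauchy--Schwarz inequality give
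\be
|\la\phi|K|\phi'\ra|\le\|\phi\|_1\|\phi'\|_1,\qquad |\la\phi|[H,K]|\phi'\ra|\le C\|\phi\|_1\|\phi'\|_1.
\label{forms}
\ee
The second bound holds because $[H,K]$ is a polynomial of degree at most two in the $Y$'s, with bounded coefficients. Insert both bounds in
$$
\|K\psi\|_1^2=\la K\psi|K(H+1)\psi\ra+\la K\psi|[H,K]\psi\ra
$$
and divide by $\|K\psi\|_1$. For every smooth $\psi$ we get
\be
\|K\psi\|_1\le C\,\|(H+1)\psi\|_1.
\label{apriori}
\ee

Let $E=\inf{\rm spec}\,H$. We may assume $E\le d$, since $\Lambda(n)<d$. Choose a unit vector $\psi$ in the spectral subspace of $H$ for $[E,E+\eps^2]$. It is smooth by Appendix \ref{smooth}, so
\be
\|Y_\mu\psi\|+\|K_{\mu\nu}\psi\|+\|Y_\rho K_{\mu\nu}\psi\|\le C.
\label{bounds}
\ee

\medskip
\noindent{\it From the state to a trial function for the model.} For $|q|\le R$ and antisymmetric $\omega$ with $|\omega|\le R^2$, define the vector-valued function
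$$
F(q,\omega)=U\psi,\qquad U=e^{i\omega\cdot K}e^{iq\cdot Y},\qquad \omega\cdot K=\sum_{\mu<\nu}\omega^{\mu\nu}K_{\mu\nu}.
$$
Put $D_{\mu\nu}=-D_{\nu\mu}=-i\partial/\partial\omega^{\mu\nu}$ for $\mu<\nu$. The maps $T=-i[q\cdot Y,\,\cdot\,]$ and $S=-i[\omega\cdot K,\,\cdot\,]$ act on the finite-dimensional span of $1$, the $K$'s and the $Y$'s, and
$$
D_\mu F=U\Big(\int_0^1e^{tT}Y_\mu\,dt\Big)\psi,\qquad
D_{\mu\nu}F=U\Big(e^T\!\int_0^1e^{tS}K_{\mu\nu}\,dt\Big)\psi.
$$
By (\ref{scaled}),
$$
TY_\mu=q^\nu K_{\nu\mu},\qquad TK_{\mu\nu}=-B_{\mu\nu}(q)-\eps^2(q_\mu Y_\nu-q_\nu Y_\mu),\qquad T1=0.
$$
Let $T_0$ be $T$ without the $\eps^2$ term, so that $T_0^3=0$.

Give the span the weighted $\ell^1$ norm in which $1$, $K_{\mu\nu}$ and $Y_\mu$ have lengths $1$, $R$ and $R^2$. Then $T_0$ has norm at most $C$. Both $T-T_0$ and the restriction of $S$ to the $K$'s have norm at most $C\eps^2R^2$. By (\ref{bounds}), an element of unit length maps $\psi$ to a vector of norm at most $C$. Replacing $T$ by $T_0$ and $S$ by $0$ therefore gives
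\begin{align}
D_\mu F&=U\big(Y_\mu+\tfrac12q^\nu K_{\nu\mu}-\tfrac16q^\nu B_{\nu\mu}\big)\psi+O(\eps^2R^4),\nonumber\\
D_{\mu\nu}F&=U\big(K_{\mu\nu}-B_{\mu\nu}\big)\psi+O(\eps^2R^3).
\label{derivs}
\end{align}
Eliminating $K$, we find
\be
\mathcal D_\mu F=UY_\mu\psi+O(\eps^2R^4),\qquad
\mathcal D_\mu\equiv D_\mu-\tfrac12q^\nu D_{\nu\mu}-\tfrac13q^\nu B_{\nu\mu}.
\label{transfer}
\ee

Let $\chi\propto\chi_0(q/R,\omega/R^2)$ be a real smooth cutoff with unit $L^2$ norm, supported where $F$ is defined. Each $\mathcal D_\mu$ is $-iv_\mu$ plus a real function, where $v_\mu$ is a real vector field and $\|v_\mu\chi\|\le C/R$. The cross term in $\|\mathcal D_\mu(\chi F)\|^2$ is $\chi\,(v_\mu\chi)\,v_\mu\|F\|^2$, which vanishes because $\|F\|=1$ everywhere. Hence
\be
\sum_\mu\int dq\,d\omega\,\|\mathcal D_\mu(\chi F)\|^2\le E+C(\eps^2R^4+R^{-2}).
\label{cut}
\ee

Now take the Fourier transform in $\omega$, which replaces $D_{\mu\nu}$ by a number $\beta_{\mu\nu}$. The vector potential $\frac12q^\nu\beta_{\nu\mu}+\frac13q^\nu B_{\nu\mu}$ has curl $\beta+B$. Expanding $F$ in an orthonormal basis, we see that the left side of (\ref{cut}) is at least $\inf_\beta\Lambda(n,\beta)$. Thus in every unitary representation
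\be
E\ge\inf_\beta\Lambda(n,\beta)-CL^{-2/9}.
\label{universal}
\ee

\medskip
\noindent{\it Use of the simplicity constraint.} The component of the matrix $K$ orthogonal to $W$ is
$$
K^\perp_{\mu\nu}=\sum_\rho n_\rho\,(n_\rho K_{\mu\nu}+n_\mu K_{\nu\rho}+n_\nu K_{\rho\mu}).
$$
On $L^2(\mathcal M)$, the constraint (\ref{simple}) says that the cyclic sum of $(n_\rho+\eps^2Y_\rho)K_{\mu\nu}$ vanishes. With (\ref{bounds}) this gives $\|K^\perp_{\mu\nu}\psi\|\le C\eps^2$. Since $B\in W$, equation (\ref{derivs}) shows that the $\omega$-derivatives of $F$ orthogonal to $W$ are $O(\eps^2R^3)$. They can be dropped from (\ref{transfer}) without changing the order of the error.

We may then restrict $F$ to $\omega\in W$ and repeat the cutoff and Fourier transform there. Only $\beta\in W$ now occurs, and (\ref{beta}) yields
$$
E\ge\Lambda(n)-CL^{-2/9}.
$$
Every state with mean $a$, pure or mixed, has $(\delta X)^2\ge L^{2/3}E$. This completes the proof of (\ref{main}).

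Equations (\ref{universal}) and (\ref{beta}) also show that adding spin does not help. No unitary representation of the Snyder algebra improves the exponent, and none improves the constant when $\eta n=\pm n$.

\section{Coherent States: The Euclidean space}
\label{euclid}

Here $\mathcal M=S^d$ and $L^2(S^d)=\bigoplus_k\mathcal H_k$, where $\mathcal H_k$ consists of the spherical harmonics of degree $k$. We shall sharpen (\ref{main}) to
\be
\inf_{|\la X\ra|=L}(\delta X)^2=\Lambda_d\,L^{2/3}+O(1).
\label{sharp}
\ee
By rotation invariance we put the point on the first axis. We write $m=d-1$, and the index $b$ runs from $2$ to $d$.

\subsection{The minimal uncertainty up to a bounded error}

The operators $A_b=X_b+iJ_{1b}$ raise $X_1$ by one unit, and $X_b=\frac12(A_b+A_b^\dagger)$. From (\ref{algebra}),
$$
\sum_bA_b^\dagger A_b=\mathcal C-X_1^2-mX_1,\qquad
\sum_bA_bA_b^\dagger=\mathcal C-X_1^2+mX_1,\qquad
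\mathcal C=\sum_\mu X_\mu^2+\sum_bJ_{1b}^2.
$$
The operator $\mathcal C$ is the difference of the quadratic Casimirs of $\mathfrak{so}(d+1)$ and $\mathfrak{so}(d-1)$. It commutes with $X_1$ and with $H$.

Take any irreducible representation, and a normalized ground state $\psi$ of $H$ with $\mathcal C\psi=k(k+m)\psi$, where $k\ge0$ is real. As before we may assume $E\le d$. Then (\ref{bounds}) gives $\la\mathcal C\ra=L^2+O(L^{4/3})$, that is
\be
k=L+O(L^{1/3}).
\label{kL}
\ee
Decompose $\psi=\sum_x\psi_x$ with $X_1\psi_x=x\psi_x$, and put $u(x)=(k-x)(k+x+m)$. Define $\alpha_x,\gamma_x\ge0$ by
$$
\alpha_x^2=\sum_b\|A_b\psi_x\|^2=u(x)\|\psi_x\|^2,\qquad
\gamma_x^2=\sum_b\|A_b^\dagger\psi_x\|^2=u(-x)\|\psi_x\|^2.
$$
Positivity forces $|x|\le k$ whenever $\psi_x\ne0$. By the triangle inequality,
$$
\sum_b\|X_b\psi\|^2=\frac14\sum_{x,b}\|A_b\psi_x+A_b^\dagger\psi_{x+2}\|^2\ge\frac14\sum_x(\alpha_x-\gamma_{x+2})^2.
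$$
We continue with the discrete form of Barta's classical argument. Let $f>0$ on $[-k-2,k+2]$, and apply $(\alpha-\gamma)^2\ge\alpha^2(1-t)+\gamma^2(1-1/t)$ with $t=f(x+2)/f(x)$. This gives
\be
L^{2/3}E\ \ge\ \inf_{|x|\le k}\left[\frac{\mathcal Lf(x)}{f(x)}+(x-L)^2\right],
\label{barta}
\ee
where
$$
\mathcal Lf(x)=\tfrac14u(x)\,[f(x)-f(x+2)]+\tfrac14u(-x)\,[f(x)-f(x-2)].
$$

To choose $f$, introduce
$$
h=k^{-1/3},\qquad s=h\,(k+\tfrac m2-x),\qquad \xi=h\,(k+\tfrac m2-L).
$$
Then $(x-L)^2=h^{-2}(s-\xi)^2$, and $\xi$ is bounded by (\ref{kL}). Write the ground state of (\ref{radial}) as $g(|y|^2/2)$ with $g(0)=1$, so that
\be
-2sg''-mg'+(s-\xi)^2g=\lambda(\xi)\,g.
\label{ode}
\ee
As the regular solution of this equation, $g$ is entire. As the ground state in a confining polynomial potential, it is positive for $s\ge0$ and decreases rapidly together with its derivatives, uniformly for bounded $\xi$.

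For $f(x)=g(s)$ we have exactly
$$
\mathcal Lf=-\frac{k^2+km-x^2}{4}\,\big[g(s+2h)+g(s-2h)-2g(s)\big]-\frac{mx}{4}\,\big[g(s+2h)-g(s-2h)\big].
$$
The two brackets equal $4h^2g''$ and $4hg'$, up to $h^4$ and $h^3$ times rapidly decreasing functions respectively. Moreover
$$
h^2(k^2+km-x^2)=2sh^{-2}+O(1+s^2),\qquad hx=h^{-2}+O(1+s).
$$
Using (\ref{ode}), we obtain for $|x|\le k$ and every $N$
\be
\big[\mathcal L+(x-L)^2\big]g=k^{2/3}\lambda(\xi)\,g+\rho,\qquad |\rho|\le C_N(1+s)^{-N}.
\label{quasi}
\ee

The function $g$ is too small at large $s$ to be used directly in (\ref{barta}), so we take $f=g+h^2$. Since $\mathcal L$ annihilates constants,
$$
\big[\mathcal L+(x-L)^2-k^{2/3}\lambda(\xi)\big]f=\rho+(s-\xi)^2-\lambda(\xi).
$$
The right side is positive beyond a fixed $s_0$. On $[0,s_0]$ it is bounded, while $f\ge c$. It is therefore at least $-Cf$ everywhere. Since $k^{2/3}=L^{2/3}+O(1)$ by (\ref{kL}), we conclude that
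\be
(\delta X)^2\ge\Lambda_d\,|\la X\ra|^{2/3}-C.
\label{euclow}
\ee
This holds for every state of every unitary representation, because $H$ acts separately on each irreducible component. Bounded distances are covered by enlarging $C$.

\subsection{Explicit coherent states}

Let $\Omega=C_k^{(m/2)}(p^1)\in\mathcal H_k$ be the Gegenbauer polynomial, that is, the zonal harmonic about the first axis. All the $X_b$ annihilate it, so it is perfectly localized in the transverse directions. We filter it along the axis. Let $\xi_0$ minimize $\lambda$, let $g$ be the corresponding solution of (\ref{ode}), and define
\be
|k\ra\ \propto\ g\!\left(\frac{k+\frac m2-X_1}{k^{1/3}}\right)\Omega,\qquad L_k=k+\frac m2-\xi_0k^{1/3}.
\label{explicit}
\ee

The vector $\Omega$ is invariant under ${\rm SO}(d-1)$, so $\mathcal C\Omega=k(k+m)\Omega$. A rotation by $\pi$ generated by $X_1$ multiplies it by $(-1)^k$, so its components $\Omega_x$ have $x=k-2j$ with $0\le j\le k$. The equation $X_b\Omega=0$ reads
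\be
A_b\Omega_x=-A_b^\dagger\Omega_{x+2}.
\label{rec}
\ee
For any function $f$ it follows that $X_bf(X_1)\Omega=\frac12\sum_x[f(x)-f(x+2)]A_b\Omega_x$. Applying $X_b$ again and using (\ref{rec}) once more,
\be
\sum_bX_b^2f(X_1)\Omega=\frac14\sum_x[f(x)-f(x+2)]\,\big[u(x)\Omega_x-u(-x-2)\Omega_{x+2}\big]=(\mathcal Lf)(X_1)\Omega.
\label{intertwine}
\ee

Taking norms in (\ref{rec}) gives $u(x)\|\Omega_x\|^2=u(-x-2)\|\Omega_{x+2}\|^2$. After rescaling $\Omega$, the solution is
$$
\|\Omega_{k-2j}\|^2=\frac{\Gamma(j+\frac m2)\,\Gamma(k-j+\frac m2)}{\Gamma(j+1)\,\Gamma(k-j+1)},
$$
which lies between two constant multiples of $[(j+1)(k-j+1)]^{m/2-1}$. Here $s=h(2j+m/2)$. The terms with $j\le1/h$ give $\|g\,\Omega\|^2\ge c\,k^{m/2-1}h^{-m/2}$. The bound in (\ref{quasi}), with $N$ large, gives $\|\rho\,\Omega\|^2\le Ck^{m/2-1}h^{-m/2}$. Therefore (\ref{quasi}) and (\ref{intertwine}) imply
\be
\la k|\,(X_1-L_k)^2+\sum_bX_b^2\,|k\ra=\Lambda_dk^{2/3}+O(1).
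\label{energy}
\ee

The means $\la X_b\ra$ vanish, since $X_b$ changes $x$ by one unit. Put $\bar L_k=\la k|X_1|k\ra$. The left side of (\ref{energy}) is $(\delta X)^2+(\bar L_k-L_k)^2$. This first gives $\bar L_k=k+O(k^{1/3})$, and comparison with (\ref{euclow}) then gives
\be
\bar L_k=L_k+O(1),\qquad(\delta X)^2=\Lambda_dk^{2/3}+O(1).
\label{result}
\ee
Every large $L$ thus lies between two consecutive means $\bar L_k$ and $\bar L_{k+1}$, which differ by $O(1)$. The $X_\mu$ do not connect different $\mathcal H_k$. A suitable superposition of $|k\ra$ and $|k+1\ra$ therefore has mean exactly $L$ and variance $\Lambda_dL^{2/3}+O(1)$. This proves (\ref{sharp}).

For comparison, the highest weight vector $X_1=k$, which is the state selected in \cite{LO} for $d=3$, has $(\delta X)^2=u(-k)/4=mk/2$. Its spread exceeds the optimal one by a factor of order $L^{1/6}$.

\subsection{About fixed representations and the resolution of unity}

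The derivation of (\ref{forms}) and (\ref{apriori}) used only $\eps\le1$ and $|n|\le1$. In $\mathcal H_k$ every mean satisfies $|a|\le k$, so we may apply them with $\eps=k^{-1/3}$ and $n=a/k$. This has two consequences.

First, let $\psi$ minimize the spread in $\mathcal H_k$, with no constraint on its mean $a$. It is a ground state of $\sum(X_\mu-a_\mu)^2$, since a state of lower energy would have smaller spread. By (\ref{result}) and (\ref{apriori}), $\|J_{\mu\nu}\psi\|\le Ck^{2/3}$. The Casimir then gives $k(k+m)=|a|^2+O(k^{4/3})$, so $|a|=k+O(k^{1/3})$. With (\ref{euclow}) and (\ref{result}) we find
\be
\min_{\mathcal H_k}(\delta X)^2=\Lambda_dk^{2/3}+O(1).
\ee
For $d=2$ this is the statement about spins made in the introduction. It also holds for half-integer spin $k$. In that case we define $\Omega_k,\Omega_{k-2},\dots,\Omega_{-k+1}$ by (\ref{rec}). Then (\ref{intertwine}) holds with $f(-k-1)$ replaced by $0$, which for $f=g$ is a change smaller than any power of $1/k$.

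Second, (\ref{forms}) and (\ref{apriori}) bound the matrix $(H+1)^{z-1/2}K(H+1)^{-z-1/2}$ on the lines ${\rm Re}\,z=0$ and ${\rm Re}\,z=1$. The three-lines theorem bounds it at $z=1/2$, so $K^2\le C(H+1)^2$. The square root is operator monotone, hence $|K|\le C(H+1)$. Every state of $\mathcal H_k$ thus obeys
$$
\la\,|J_{12}|\,\ra\le C\big[(\delta X)^2+k^{2/3}\big].
$$
Suppose that a family of unit vectors resolves the identity of $\mathcal H_k$ with a positive measure, and average over it with the normalized measure. Because $|J_{12}|\le k$ and all generators have the same ${\rm tr}\,J^2$, the left side averages to
$$
\frac{{\rm tr}\,|J_{12}|}{\dim\mathcal H_k}\ge\frac{{\rm tr}\,J_{12}^2}{k\dim\mathcal H_k}=\frac{2(k+m)}{d(d+1)}.
$$
For large $k$, the average of $(\delta X)^2$ over any such family is therefore at least $ck$. The square-root scale is unavoidable for a complete family, although each individual point can be localized much better.

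\section{Coherent States: The Lorentzian 4d space-time}

Take $\eta={\rm diag}(-,+,+,+)$, so that $\mathcal M={\rm SO}(4,1)/{\rm SO}(3,1)$. Equation (\ref{main}) applies in any frame. Reversing the sign of $\eta$ replaces the operator (\ref{model}) by its complex conjugate, so anti-de Sitter momentum space gives the same constants.

A timelike point selects a frame, the one in which it lies on the time axis. In that frame $L$ is the proper time from the origin, and the constant is $\Lambda_4$. We can bound it by hand. For a normalized real radial function $f$ on $\R^3$, let $\mathcal T=\|\nabla f\|^2$ and let $\mathcal V$ be the variance of $r^2/2$. Minimizing (\ref{radial}) over $\xi$ and over dilations gives
$$
\Lambda_4=3\inf_f\,(\mathcal T^2\mathcal V/4)^{1/3}.
$$
For $f\propto e^{-r^3/2}$ we have $\mathcal T=\Gamma(\frac13)$ and $\mathcal V=\frac14[\Gamma(\frac73)-\Gamma(\frac53)^2]$, whence $\Lambda_4<1.66$.

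For a lower bound, put $v=\sqrt{4\pi}\,rf$, so that $v(0)=0$ and $\mathcal T=\int_0^\infty v'^2dr$. With $\xi=\la r^2/2\ra$, integration by parts gives
$$
\la r\ra=-2\int_0^\infty vv'\,(\tfrac12r^2-\xi)\,dr\le2\sqrt{\mathcal T\mathcal V}.
$$
The lowest Dirichlet eigenvalue of $-\partial_r^2+r$ on the half-line is $z_1=2.338\ldots$, where $-z_1$ is the first zero of the Airy function. Optimizing over dilations again,
$$
z_1\le3\,(\mathcal T\la r\ra^2/4)^{1/3}\le3\,(\mathcal T^2\mathcal V)^{1/3}.
$$
Hence $\Lambda_4\ge4^{-1/3}z_1>1.47$. Restoring units, an event at large proper time $L$ has minimal spread
\be
(\delta X)_{\min}\sim\sqrt{\Lambda_4}\;l_P^{2/3}L^{1/3},\qquad1.21<\sqrt{\Lambda_4}<1.29.
\label{time}
\ee

The states (\ref{state}) that achieve this involve only momenta of order $(l_P/L)^{2/9}$ or less, in Planck units. They can also be chosen to have positive energy. Indeed, a further magnetic translation of $\phi$ by a multiple of $R$ along the time axis moves its support into the forward cone, and leaves the estimates of Section \ref{upper} intact.

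For a spacelike point, choose a frame in which it is simultaneous with the origin, so that $L$ is its proper distance. By Appendix \ref{oscillator}, the constant is
$$
\Lambda_4^{\rm sp}=\inf_\xi\inf{\rm spec}\Big[-\Delta_y+\big(\tfrac12(y_1^2+y_2^2-y_0^2)-\xi\big)^2\Big],\qquad\Lambda_2\le\Lambda_4^{\rm sp}\le\tfrac98\,4^{1/3}.
$$
For a null point, (\ref{main}) holds with $L=|a|$ measured in the observer's frame. The spread grows as $L^{1/3}$ along the light cone, although the invariant interval is zero.

\section{Conclusions and Outlook}

We have found the optimal localization of distant points in Snyder spacetime, with its exact leading constant, in all dimensions and signatures. The spread grows as $l_P^{2/3}L^{1/3}$. The square-root law of \cite{LO} remains correct for $\mathfrak{su}(2)$ coordinates, where the position appears in a single commutator. For Snyder coordinates it appears only in a double commutator, and this changes the exponent.

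In four dimensions the result has the form proposed by K\'arolyh\'azy and by Ng and van Dam \cite{ng}, here derived from a Lorentz covariant Lie algebra. It should not be read as evidence for holography, since our exponent is the same in every dimension while the holographic one is not.

We have no closed form for $\Lambda(n)$, and have not evaluated the constants in the error terms. We also do not know whether the bounded error of (\ref{sharp}) persists in Lorentzian signature.

\appendix

\section{The model operator}
\label{oscillator}

\noindent{\it Upper bound.} Take $e^{i\xi n\cdot q}$ times a real Gaussian whose probability density has variance $\sigma$ in each coordinate, with $\xi=\la Q/2\ra$. Its energy is $d\,(\frac1{4\sigma}+\frac{\sigma^2}2)$. At $\sigma=4^{-1/3}$ this gives $\Lambda(n)\le\frac38\,4^{1/3}d<d$.

\medskip
\noindent{\it Constant fields in $W$.} If $\beta=B(z)$, then $B(q)+\beta=B(q+z)$. A translation thus removes the component of $\beta$ in $W$. This proves the first claim in (\ref{beta}), and lets us assume $\beta n=0$ below.

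\medskip
\noindent{\it The case $\eta n=\pm n$.} Write $q=tn+y$ with $y\cdot n=0$. Then $Q(q)=\pm t^2+Q(y)$, and the $t^2$ term in the potential is pure gauge. The field $\beta$ has a potential $A_\beta(y)$ with no component along $n$. After a Fourier transform in $t$, the operator becomes
$$
(-i\nabla_y-A_\beta)^2+\big(\tfrac12Q(y)-\xi\big)^2,\qquad\xi\in\R.
$$
By the diamagnetic inequality $|(-i\nabla-A)f|\ge|\nabla|f||$, the bottom of its spectrum is lowest at $\beta=0$. This proves the second claim. It also gives (\ref{radial}) when $Q$ is definite on $n^\perp$, and the formula for $\Lambda_4^{\rm sp}$. A Gaussian in the $d-1$ variables $y$ gives $\Lambda(n)\le\frac38\,4^{1/3}(d-1)$ in this case.

\medskip
\noindent{\it General directions.} Since $\eta$ is a symmetric involution, there is a unit vector $e\perp n$ such that the plane spanned by $e$ and $n$ is invariant under $\eta$. Keep only the two covariant derivatives along this plane. On each parallel plane the field is $e\cdot\eta q$ plus a constant, an affine function with gradient of length one. After a rigid motion and a gauge change, the operator there is $D_y^2+(D_t-y^2/2)^2$, whose spectrum starts at $\Lambda_2$. Integrating over the planes proves the third claim.

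\medskip
\noindent{\it The minimum in (\ref{radial}) is attained and positive.} The function $\lambda$ is continuous and positive, and $\lambda(\xi)\ge\xi^2$ for $\xi\le0$. Let $f$ be the normalized ground state, $V=|y|^2/2-\xi$ and $w=\sqrt{1+|y|^2}$. Integrate $f^2\,{\rm div}(Vy/w)$ by parts. Using $2\|Vf\|\|\nabla f\|\le\lambda$ and $0\le{\rm div}(y/w)\le d-1$, we get
$$
\la|y|^2/w\ra\le\lambda+(d-1)\sqrt\lambda.
$$
If $\lambda$ stayed bounded along a sequence $\xi\to+\infty$, then $\la V^2\ra\le\lambda$ would force $|y|\to\infty$ in probability, contradicting this bound. So $\lambda\to\infty$ at both ends.

\section{Smoothness of the low-lying states}
\label{smooth}

We use two standard theorems. The first is H\"ormander's \cite{hormander}. If real vector fields $v_\mu$ and their iterated brackets span the tangent space at each point, then locally there is a $\delta>0$ such that a distribution $f$ with $\sum v_\mu^2f$ in the Sobolev space $H^s_{\rm loc}$ lies in $H^{s+\delta}_{\rm loc}$. The second \cite{poulsen} states that a vector $\psi$ of a unitary representation $\pi$ is smooth if all the functions $g\mapsto\la\phi|\pi(g)\psi\ra$ are smooth.

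Extend $\pi$ to $G\times\R$ by letting $t\in\R$ act as $e^{it}$. The operators $iY_\mu$ then represent real left-invariant vector fields $v_\mu$. By (\ref{algebra}), their brackets produce all the $J$'s and $X$'s. Since $a\ne0$, the field $\partial_t$ lies in the resulting span as well.

Let $\psi$ belong to a bounded spectral subspace of $H$, and put $f_\psi(g,t)=e^{it}\la\phi|\pi(g)\psi\ra$. Pairing $f_\psi$ with a test function gives the scalar product of $\psi$ with a smooth vector, on which $H$ acts as $\sum Y_\mu^2$. Hence
$$
\Big(-\sum_\mu v_\mu^2\Big)^jf_\psi=f_{H^j\psi}
$$
as distributions, and the right side is continuous for every $j$. Applying the first theorem $j$ times puts $f_\psi$ in $H^{j\delta}_{\rm loc}$. So $f_\psi$ is smooth, and by the second theorem $\psi$ is a smooth vector.

\end{document}
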